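\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On logarithmic solutions to the conformal Ward identities\\ at coincident points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The conformal Ward identities for two- and three-point functions of quasi-primary Jordan cells are solved in the space of distributions, so that coincident points are included. The ranks and weights are arbitrary, and no ansatz is made. The fields have arbitrary spins in two dimensions and are scalars in higher dimensions. Cells of ranks $r_1,r_2,r_3$ are found to have $r_1r_2r_3+e$ independent three-point functions, where $e$ is given in closed form and is non-zero for six explicit families of weights. All solutions arise by differentiating one entire family of distributions with respect to the weights, apart from a single contact term in two dimensions. The familiar representation by weights with nilpotent parts is complete precisely when $e=0$.
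\end{abstract}

\section{Introduction}

In a logarithmic conformal field theory the dilatation operator has Jordan cells \cite{Gur}, and the Ward identities couple the correlators of the fields in a cell. Rasmussen \cite{Ras} solved these identities for chiral two- and three-point functions of cells of rank at most two, using an ansatz polynomial in logarithms. He checked that his solutions can be written with nilpotent weights, as in \cite{Flo,MRS}, and that they are linked by derivatives with respect to the weights, as in \cite{RAK,FloOPE}. Hogervorst, Paulos and Vichi \cite{HPV} later treated arbitrary ranks in any dimension $d$, finding $r_1r_2r_3$ structure constants for three scalar cells.

These results concern separated points. A correlator which is to be integrated or Fourier transformed must be a distribution. At special weights, a separated-point solution may then have no covariant extension, while new solutions appear with support at coincident points \cite{BMS,Nak}. For rank one, the distributional three-point functions were classified by Oksak \cite{Oks} for $d=2$, and by Clerc \cite{Cle1,Cle2} for scalars in $d\geq3$. We know of no such classification for Jordan cells. The rank-one multiplicities do not provide it, since the Ward identities of a logarithmic partner are inhomogeneous equations which may be obstructed.

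We give this classification for all ranks and all complex weights, with arbitrary spins for $d=2$ and for scalars in $d\geq3$. The main result is Theorem~\ref{main}. It describes the three-point functions in terms of an explicit ideal in the ring of power series in the nilpotent parameters, and it counts them.

It also settles the range of validity of the two structures examined in \cite{Ras}. The representation by nilpotent weights is incomplete for six families of weights. The derivative hierarchy survives there, provided derivatives of higher order are allowed, except for one contact term in two dimensions.

Our starting point is the normalized kernel of \cite{CO,Cle1}. That its derivatives yield extra rank-one solutions at its zeros was observed by Oshima and Clerc, see \cite{Cle1,Cle2}. The new step is to regard the conditions on contact terms as a module over the power series ring and to determine its torsion. This handles all ranks at once, and the rank-one classifications are not needed as input.

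We first set up the Ward identities and solve them for two points. For three points we construct the kernel, analyze the contact terms and assemble the general solution. We then return to nilpotent weights and derivatives, and end with some open problems.

\section{Correlators of Jordan cells}

A Jordan cell of rank $r$ consists of fields $\Psi_0=\Phi,\Psi_1,\dots,\Psi_{r-1}$. Following \cite{Flo,MRS,Ras}, we collect them in
\begin{equation}
\Upsilon(x,\theta)=\sum_{p=0}^{r-1}\theta^p\Psi_p(x),\qquad \theta^r=0,
\end{equation}
which transforms as a quasi-primary field of weights $(h+\theta,\bar h+\theta)$. An ordinary field has $r=1$.

For $d=2$, the spins $h-\bar h$ lie in $\frac12\mathbb{Z}$, and their sum in a correlator is an integer. The nilpotent parts of $L_0$ and $\bar L_0$ agree, as locality requires \cite{GK}. For $d\geq3$, the fields are scalars of dimension $2h$, and every barred quantity equals the unbarred one.

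We write $\N=\{0,1,2,\dots\}$. For exponents with $\al-\bar\al\in\mathbb{Z}$, we put $[x]^\al=z^\al\bar z^{\bar\al}$ if $d=2$ and $[x]^\al=|x|^{2\al}$ if $d\geq3$. Of the two numbers $\al,\bar\al$, the one with the larger real part is called $\al^+$ and the other $\al^-$. Finally, $r_{ij}=\min(r_i,r_j)$, and $\chi(\cdot)$ is $1$ if the enclosed condition holds and $0$ otherwise.

\subsection{Ward identities for distributions}

The correlator $G=\langle\Upsilon_1\cdots\Upsilon_N\rangle$ is a distribution on $(\mathbb{R}^d)^N$ with values in
\begin{equation}
A=\cO/(\theta_1^{r_1},\dots,\theta_N^{r_N}),\qquad \cO=\mathbb{C}[[\theta_1,\dots,\theta_N]].
\end{equation}
For $d=2$, the Ward identities are
\begin{equation}
\sum_i\left(z_i^{m+1}\pa_{z_i}+(m+1)(h_i+\theta_i)z_i^m\right)G=0,\qquad m=-1,0,1,
\label{ward2}
\end{equation}
and their barred counterparts. For $d\geq3$, they are
\begin{equation}
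\sum_i\left(v(x_i)\cdot\pa_i+\tfrac2d(h_i+\theta_i)\,\mathrm{div}\,v(x_i)\right)G=0
\label{wardd}
\end{equation}
for all conformal Killing fields $v$. Translation invariance allows us to put $x_N=0$ in the remaining identities.

To treat all ranks together, let $E$ be the span of the monomials $\prod_i\theta_i^{-1-m_i}$ with $m_i\in\N$. The ring $\cO$ acts by multiplication, followed by deletion of every monomial having a non-negative exponent. Multiplication by $\prod_i\theta_i^{-r_i}$ identifies $A$ with the submodule of $E$ killed by all $\theta_i^{r_i}$. The module $E$ is the injective hull of $\mathbb{C}$, and has the following standard properties \cite[Sec.~3.2]{BH}.
\begin{itemize}
\item[(E1)] Every $\cO$-linear map from an ideal of $\cO$ to $E$ is multiplication by an element of $E$. In particular, $fE=E$ for $f\neq0$.
\item[(E2)] If $s$ is a non-zero linear form in the $\theta_i$, the submodule $E_s$ killed by $s$ has property (E1) over the ring $\cO/(s)$.
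\item[(E3)] If $M$ is a finite-dimensional $\cO$-module, then $\dim\Hom_\cO(M,E)=\dim M$.
\end{itemize}
We solve the identities for distributions with values in arbitrary finite-dimensional submodules of $E$, and impose the ranks afterwards. A family of distributions holomorphic in the $\theta_i$ is identified with its Taylor series, and may thus be multiplied by any $c\in E$.

The basic family on $\mathbb{R}^d$ is
\begin{equation}
\kappa_\al(x)=\frac{[x]^{\al-d/2}}{\G(\al^+)}.
\end{equation}
At fixed $\al-\bar\al$ it is entire in $\al$ and never zero. For $\al^+\in-\N$, it is a non-zero multiple of $\pa^{-\al}\bar\pa^{-\bar\al}\delta$ if $d=2$, and of $\Box^{-\al}\delta$ if $d\geq3$ \cite{GS}. It solves
\begin{equation}
\begin{array}{ll}
z\pa S=(\al-1)S,\quad \bar z\bar\pa S=(\bar\al-1)S&\quad(d=2),\\[2pt]
x\cdot\pa S=(2\al-d)S,\quad S\ \mbox{rotation invariant}&\quad(d\geq3).
\end{array}
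\label{hom}
\end{equation}

\begin{lemma}\label{one}
Let $\al=a+t$ and $\bar\al=\bar a+t$, where $a-\bar a\in\mathbb{Z}$ and $t$ is a non-zero linear form in the $\theta_i$. Every $E$-valued solution of (\ref{hom}) is $c\,\kappa_\al$ for a unique $c\in E$.
\end{lemma}

\noindent\emph{Proof.} Away from the origin, $S=c'[x]^{\al-d/2}$ with $c'$ constant. By (E1), $c'=c''/\G(\al^+)$ for some $c''\in E$. Subtracting $c''\kappa_\al$, we may assume that $S$ is supported at the origin.

For $d\geq3$ it is then a sum of terms $c_m\Box^m\delta$ with $(\al+m)c_m=0$. Since $\al+m$ is invertible unless $m=-a$, at most one term occurs, and its coefficient is killed by $t$. Hence $c_m\kappa_\al=c_m\kappa_a$, which is this term up to a non-zero factor. For $d=2$ the same argument applies to the terms $\pa^m\bar\pa^{\bar m}\delta$. Uniqueness holds because $\kappa_\al(\varphi)$ is a unit of $\cO$ for some test function $\varphi$. \hfill$\square$

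\subsection{Two-point functions}

Put $x=x_1-x_2$, $a=d/2-h_1-h_2$, $\bar a=d/2-\bar h_1-\bar h_2$ and $t=-\theta_1-\theta_2$. The dilatation and rotation identities are (\ref{hom}), so $G=c\,\kappa_\al$. By uniqueness, $G$ is $A$-valued exactly when $c\in A$. Using (\ref{hom}), the special conformal identities reduce to
\begin{equation}
(h_1-h_2+\theta_1-\theta_2)\,zG=0,\qquad(\bar h_1-\bar h_2+\theta_1-\theta_2)\,\bar zG=0,
\end{equation}
where $z$ and $\bar z$ are both replaced by $x^\mu$ if $d\geq3$.

The product $z\kappa_a$, or $x^\mu\kappa_a$, vanishes only if $a=0$ and $\bar a\in-\N$. In that case $1/\G(\al)=\al/\G(\al+1)$ shows that $z\kappa_\al$, or $x^\mu\kappa_\al$, is $t$ times a family which is non-zero at $t=0$. Put $\eta=\theta_1+\theta_2$ in this case and $\eta=1$ otherwise, and define $\bar\eta$ by exchanging $a$ and $\bar a$. The general solution is then
\begin{equation}
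G=c\,\kappa_\al,\qquad I_2\,c=0,\qquad
I_2=\big((h_1-h_2+\theta_1-\theta_2)\eta,\ (\bar h_1-\bar h_2+\theta_1-\theta_2)\bar\eta\big).
\label{two}
\end{equation}

By (E3), there are $\dim A/I_2A$ independent solutions. Consider the two conditions $(h_1,\bar h_1)=(h_2,\bar h_2)$ and $a=\bar a=0$.
\begin{itemize}
\item If only the first holds, $I_2=(\theta_1-\theta_2)$, and if only the second holds, $I_2=(\theta_1+\theta_2)$. There are $r_{12}$ solutions.
\item If both hold, $I_2=(\theta_1^2-\theta_2^2)$. There are $2r_{12}-\chi(r_1=r_2\mbox{ is odd})$ solutions.
\item If neither holds, $I_2=\cO$ and there are none, with one exception. If $d=2$, $a=0$, $\bar a\in-1-\N$ and $\bar h_1=\bar h_2$, or likewise with bars exchanged, then $I_2=(\theta_1,\theta_2)$ and there is one solution.
\end{itemize}
To see the second count, note that $\mathbb{C}[\theta_1,\theta_2]/(\theta_1^2-\theta_2^2)$ has dimension two in each positive degree. The lower of the two powers $\theta_i^{r_i}$ removes one dimension in degree $r_{12}$, and all higher degrees. The other power removes the remaining dimension in degree $r_{12}$ exactly when $r_1=r_2$ is odd.

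\subsection{Three-point functions}

Let $(i,j,l)$ denote a cyclic permutation of $(1,2,3)$, and put $y_i=x_j-x_l$. The correlator is a distribution on the space $X\cong\mathbb{R}^{2d}$ of triples with $y_1+y_2+y_3=0$. We define
\begin{equation}
\begin{array}{lll}
a_i=\frac d2+h_i-h_j-h_l,\quad&t_i=\theta_i-\theta_j-\theta_l,\quad&\al_i=a_i+t_i,\\[4pt]
\sigma=a_1+a_2+a_3-\frac d2,\quad&s=t_1+t_2+t_3,
\end{array}
\end{equation}
and similarly $\bar a_i$, $\bar\sigma$ and $\bar\al_i=\bar a_i+t_i$. We also put
\begin{equation}
W=\prod_i[y_i]^{\al_i-d/2},\qquad\g_i=\frac1{\G(\al_i^+)},\qquad\g_0=\frac1{\G(\sigma^++s)}.
\end{equation}
The special weights are described by the two sets
\begin{equation}
P=\{i:\ a_i,\bar a_i\in-\N\},\qquad Q=\{i:\ a_i,\bar a_i\in\tfrac d2+\N\}.
\end{equation}
We call the weights \emph{resonant} if $\sigma,\bar\sigma\in-\N$. Up to a unit of $\cO$, $\g_i$ is $t_i$ for $i\in P$ and $1$ otherwise. Likewise, $\g_0$ is $s$ for resonant weights and $1$ otherwise.

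The open sets $U_i=\{y_j\neq0,\ y_l\neq0\}$ cover $X\setminus\{0\}$, and any two of them intersect in the set of separated points. On $U_3$, with $x_3=0$, write
\begin{equation}
G=[x_1]^{-2h_1-2\theta_1}[x_2]^{-2h_2-2\theta_2}\,S(x_1^*,x_2^*),
\end{equation}
where $x^*=x/|x|^2$ for $d\geq3$ and $z^*=1/z$ for $d=2$. The special conformal identities say that $S$ is invariant under simultaneous translations. The fibres of the map to $x_1^*-x_2^*\in\mathbb{R}^d$ are connected, since $d\geq2$, so $S$ is a distribution in this difference. The other identities become (\ref{hom}) with $\al=\al_3$. Lemma~\ref{one} therefore gives
\begin{equation}
G|_{U_i}=c_i\,W^{(i)},\qquad c_i\in E.
\label{chart}
\end{equation}
Here $W^{(i)}$ is an entire, never vanishing family on $U_i$ which equals $\g_iW$ at separated points.

The same argument shows that the solutions defined only at separated points are $cW$ with $c\in A$, in agreement with \cite{HPV}. For three cells of rank two this gives eight constants, whereas \cite{Ras} has seven and $\langle\Phi\Phi\Phi\rangle=0$. The constant term of $c$ produces cubic logarithms, which the ansatz in \cite{Ras} excludes.

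We now construct a solution on all of $X$, treating the $\theta_i$ as complex variables. The families $\g_j\g_lW^{(i)}$ agree on overlaps. They define an entire family $K'$ on $X\setminus\{0\}$, homogeneous of degree $\sigma+\bar\sigma+2s-2d$. Let $\langle K',\cdot\rangle$ be its pairing with functions on the unit sphere of $X$, and set
\begin{equation}
K(\varphi)=\g_0\int_0^\infty d\varrho\ \varrho^{\sigma+\bar\sigma+2s-1}\,\langle K',\varphi(\varrho\,\cdot)\rangle.
\label{K}
\end{equation}
The integral is continued analytically by Taylor expanding $\varphi$ at the origin. For $d\geq3$, only terms of even degree $2m$ contribute, since $K'$ is even. For $d=2$, rotational covariance leaves only the bidegrees $(m,\bar m)$ with $\sigma+m=\bar\sigma+\bar m$. Each such term gives a simple pole at $\sigma+s+m=0$, which is cancelled by a zero of $\g_0$.

Thus $K$ is entire. When all $\mathrm{Re}\,\al_i$ are large, it is the $C^1$ function $\g_0\g_1\g_2\g_3W$, so it satisfies the Ward identities for all weights. By construction,
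\begin{equation}
K|_{U_i}=\g_0\g_j\g_l\,W^{(i)}.
\label{KU}
\end{equation}

Suppose that the weights are resonant, and put $k=-\sigma$ and $\bar k=-\bar\sigma$. On the plane $s=0$, the family $K$ is supported at the origin. It is given there by a non-zero constant times $\langle K',\cdot\rangle$, applied to the Taylor term of degree $2k$ or bidegree $(k,\bar k)$. We call this functional $\rho$.

We evaluate $\rho$ on the monomials $y^n\bar y^{\bar n}$ for $d=2$, and on $u^n$ with $u_i=y_i^2$ and $\bar n=n$ for $d\geq3$. Here $n,\bar n\in\N^3$ have sums $|n|=k$ and $|\bar n|=\bar k$. Multiplying $W$ by such a monomial replaces its exponents by $\beta_i=\al_i+n_i$ and $\bar\beta_i=\bar\al_i+\bar n_i$, which satisfy $\sum\beta_i=\sum\bar\beta_i=d/2$. The product has degree $-2d$, so the sphere may be replaced by the surface $|y_1|=1$. What remains is the classical beta integral \cite{Ste,Ner}
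\begin{equation}
\int d^dx\,[x]^{\beta_2-d/2}\,[\hat x-x]^{\beta_3-d/2}=\pm\pi^{d/2}\prod_{i=1}^3\frac{\G(\beta_i)}{\G(d/2-\bar\beta_i)},
\end{equation}
valid when all $\mathrm{Re}(\beta_i+\bar\beta_i)>0$. Here $\hat x$ is a unit vector, equal to $1$ if $d=2$. By analytic continuation in the plane $s=0$, and up to non-zero constants,
\begin{align}
\rho(y^n\bar y^{\bar n})&=\prod_i\frac{(\al_i)_{n_i}(\bar\al_i)_{\bar n_i}}{\G(1-\al_i^-)}&&(d=2),\label{rho2}\\
\rho(u^n)&=\prod_i\frac{(\al_i)_{n_i}}{\G(d/2-\al_i-n_i)}&&(d\geq3),\label{rhod}
\end{align}
where $(\al)_n=\al(\al+1)\cdots(\al+n-1)$. In particular, $\rho\neq0$.

\subsection{Contact terms}

Let $G$ be a solution supported at the origin of $X$, viewed as a functional on polynomials. For $d\geq3$, rotational invariance implies that it is determined by its values on polynomials in the algebraically independent invariants $u_1,u_2,u_3$. By the dilatation identity, its values in degree $m$ in the $u_i$ are killed by $\sigma+s+m$. For $d=2$, its values in bidegree $(m,\bar m)$ are killed by $\sigma+s+m$ and $\bar\sigma+s+\bar m$.

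Hence $G=0$ unless the weights are resonant, as we assume in this subsection. Then $G$ is concentrated in degree $k$, or bidegree $(k,\bar k)$, and takes values in $E_s$.

Let $R=\cO/(s)$, a power series ring in two variables. Its maximal ideal $\m$ is generated by any two of the $t_i$. Let $C$ be the $R$-module of polynomials of the degree just found, modulo the relations (\ref{rel2}) or (\ref{reld}) below, which come from the special conformal identities. Then $G$ and $\rho$ are $R$-linear maps $C\to E_s$ and $C\to R$.

We put $g=\prod_{i\in Q}t_i$. For $d=2$, we also put $\epsilon=\chi(\mbox{all }a_i\in-\N)$ and $\bar\epsilon=\chi(\mbox{all }\bar a_i\in-\N)$.

\begin{lemma}\label{contact}
The map $\rho:C\to R$ is injective, except when $d=2$ and $|P|=3$, in which case its kernel is one-dimensional. Its image is
\begin{equation}
\rho(C)=\left\{\begin{array}{ll}
(g),&Q\neq\emptyset,\\
\m^{|P|-1},&Q=\emptyset,\ |P|\geq2,\\
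\m,&d=2,\ |P|\leq1,\ \epsilon+\bar\epsilon=1,\\
R,&\mbox{otherwise.}
\end{array}\right.
\label{image}
\end{equation}
\end{lemma}

We will use the Hilbert--Burch theorem \cite[Thm.~20.15]{Eis} in the following form. If an $R$-module has $m+1$ generators and $m$ relations, and the maximal minors of the relation matrix have no common factor, then it is isomorphic to the ideal of these minors. The isomorphism sends the generators to the signed minors. Note also that a non-zero $R$-linear map from an ideal of $R$ to $R$ is injective.

\medskip\noindent\emph{Proof for $d=2$.} With $z_3=0$, the transpose of the $L_1$ identity says that $G$ vanishes on the image of
$$
z_1^2\pa_{z_1}+z_2^2\pa_{z_2}+(\al_2+\al_3)z_1+(\al_1+\al_3)z_2.
$$
Apply this to $y_1^{n_1}y_2^{n_2}$ with $n_1+n_2=k-1$. Since $\sum\al_i+n_1+n_2=0$ in $R$, we obtain the relations
\begin{equation}
(\al_1+n_1)\,y_1^{n_1}y_2^{n_2+1}=(\al_2+n_2)\,y_1^{n_1+1}y_2^{n_2},
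\label{rel2}
\end{equation}
multiplied by any antiholomorphic monomial of degree $\bar k$. Together with their barred counterparts, they exhaust the Ward identities. Thus $C=C_+\otimes_RC_-$, where $C_+$ has $k+1$ generators and the $k$ relations (\ref{rel2}), and $C_-$ is its barred counterpart.

The relation matrix is bidiagonal, with maximal minors $\pm(\al_1)_p(\al_2)_{k-p}$. The two extreme minors are coprime, so $C_+$ is isomorphic to the ideal of minors. The isomorphism is
\begin{equation}
y^n\ \mapsto\ f_n=\prod_i(\al_i)_{n_i}.
\end{equation}
This formula also holds for $n_3>0$, because it respects $y_1+y_2+y_3=0$.

If some $a_i\notin-\N$, the choice $n_i=k$ gives a unit. If all $a_i\in-\N$, then $k=1-\sum a_i$, so some $n_i$ exceeds $-a_i$ and $f_n\in\m$. Exceeding by one at a single index $i$ gives $t_i$ times a unit. Hence $C_+\cong\m^\epsilon$, and likewise $C_-\cong\m^{\bar\epsilon}$.

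If $\epsilon+\bar\epsilon\leq1$, then $C$ is isomorphic to an ideal and $\rho$ is injective. Otherwise $|P|=3$ and $C\cong\m\otimes\m$. The kernel of the multiplication map onto $\m^2$ is $\mathrm{Tor}_2^R(\mathbb{C},\mathbb{C})\cong\mathbb{C}$. It is the torsion submodule of $C$, and therefore also the kernel of $\rho$. It is spanned by
\begin{equation}
\tau=t_1\otimes t_2-t_2\otimes t_1,
\end{equation}
which is non-zero already in $(\m/\m^2)\otimes(\m/\m^2)$.

By (\ref{rho2}), $\rho(C)=g\,\m^{\epsilon+\bar\epsilon}$. If $Q\neq\emptyset$, then $\epsilon=\bar\epsilon=0$. If $|P|=2$, resonance makes the third pair $a_i,\bar a_i$ integral, and $Q=\emptyset$ then gives $\epsilon+\bar\epsilon=1$. This proves (\ref{image}).

\medskip\noindent\emph{Proof for $d\geq3$.} Let $V_m$ be the free $R$-module on the monomials $u^n$ with $|n|=m$, and $V_m=0$ for $m<0$. Define operators by
\begin{equation}
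L_i\,u^n=(\al_j+\al_l+n_j+n_l)\,u^n,\qquad D_i=u_jL_l+u_lL_j,
\end{equation}
and put
\begin{equation}
\begin{array}{l}
B_1=D_1-D_3=u_2(L_3-L_1)+(u_3-u_1)L_2,\\[2pt]
B_2=D_2-D_3=u_1(L_3-L_2)+(u_3-u_2)L_1.
\end{array}
\end{equation}
With $x_3=0$, the special conformal identity says that $G$ vanishes on the image of
$$
\mathcal{K}^\mu=\sum_{i=1,2}\left(2x_i^\mu\,x_i\cdot\pa_i-x_i^2\pa_i^\mu+2(d-2h_i-2\theta_i)x_i^\mu\right).
$$
One has $\mathcal{K}^\mu u^n=2(x_1^\mu L_1+x_2^\mu L_2)u^n$. On $V_{k-1}$ we have $L_1+L_2+L_3=d-2$. With $2x_1\cdot x_2=u_1+u_2-u_3$, this gives $\mathcal{K}^\mu(x_{i\mu}u^n)=-B_iu^n$ for $i=1,2$. Accordingly,
\begin{equation}
C=V_k/(B_1V_{k-1}+B_2V_{k-1}).
\label{reld}
\end{equation}
These relations, of the type governing covariant bidifferential operators \cite{OR}, are symmetric in the three indices.

We first remove the redundant relations. Let $B_1'=B_1+u_3-u_1$ and $B_2'=B_2+u_3-u_2$. Using $L_iu_m=u_m(L_i+1-\delta_{im})$ and comparing the coefficients of the six quadratic monomials in the $u_i$, one finds
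\begin{equation}
B_1B_2'=B_2B_1'.
\end{equation}
Thus the map $(B_2',-B_1'):V_{k-2}\to V_{k-1}^2$ takes values in the kernel of $(B_1,B_2)$.

This map is injective modulo $\m$. Suppose that a non-zero complex polynomial is killed by $B_1'$ and $B_2'$. The coefficients of $u_1$ in these operators are $-(L_2+1)$ and $L_3-L_2$. On a monomial of the polynomial with maximal $n_1$, we must therefore have $L_2=L_3=-1$. Since $\sum L_i=d-4$ on $V_{k-2}$, this gives $L_1=d-2$. In the same way, $L_1=-1$ on a monomial with maximal $n_2$. But $L_1=a_2+a_3+k-2-n_1$ is smallest when $n_1$ is maximal, so $d-2\leq-1$, which is false.

Since $R$ is local, the image of $V_{k-2}$ is a free direct summand of $V_{k-1}^2$. Hence $C$ has a presentation with $\frac12(k+1)(k+2)$ generators and $k(k+1)-\frac12k(k-1)$ relations. There is exactly one relation fewer than there are generators.

Next, localize at a prime ideal other than $\m$. It contains at most one $t_i$, so we may assume that $t_2$ and $t_3$ become invertible. For $|n|=k-1$, put $\beta_i=\al_i+n_i$, so that $L_i$ has eigenvalue $\ell_i=d/2-1-\beta_i$ on $u^n$. Then $\beta_2,\beta_3,\ell_2,\ell_3$ are invertible. We have
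\begin{equation}
\big(\ell_3B_1-\ell_2(B_1-B_2)\big)u^n=2(\beta_2\ell_2\,u_3-\beta_3\ell_3\,u_2)\,u^n.
\end{equation}
So $u_3u^n$ is a multiple of $u_2u^n$ in the localized module, and by the relation $B_1u^n$, so is $u_1u^n$. By induction on $n_1+n_3$, the localized module is generated by $u_2^k$. The maximal minors therefore do not all lie in the chosen prime, and so they have no common factor. By the Hilbert--Burch theorem, $C$ is isomorphic to an ideal, and $\rho$ is injective.

It remains to find the image. Put $b_i=a_i+n_i$ for $|n|=k$, so that $\sum b_i=d/2$. Up to a unit, the $i$th factor in (\ref{rhod}) is $t_i$ raised to the power
$$
\chi(i\in P\mbox{ and }b_i\geq1)+\chi(b_i\in\tfrac d2+\N).
$$
All values are thus divisible by $g$. If $i\in Q$, the choice $n_i=k$ gives $g$ times a unit. Now let $Q=\emptyset$. If some $i\notin P$ has $a_i\notin d/2+\mathbb{Z}$, which forces $|P|\leq1$, the choice $n_i=k$ gives a unit.

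In the remaining case, put $\hat b_i=0$ for $i\in P$ and $\hat b_i=d/2-1$ for $i\notin P$. Then $\hat b_i-a_i\in\N$, and the $i$th factor is a unit exactly when $b_i\leq\hat b_i$. Moreover, $\sum\hat b_i-d/2$ is an integer.
\begin{itemize}
\item For $|P|\leq1$, this integer is at least $d/2-2>-1$. We can therefore choose all $b_i\leq\hat b_i$, and $\rho(C)=R$.
\item For $|P|=2$, it equals $-1$, so some $b_i$ exceeds $\hat b_i$. Exceeding by one at a single index $i$ gives $t_i$ times a unit, and $\rho(C)=\m$.
\item For $|P|=3$, $d$ is even. Either two of the $b_i$ are positive or one is at least $d/2$, so $\rho(C)\subset\m^2$. Taking $b_i=d/2$ and $b_j=b_l=0$ gives the three squares $t_i^2$, which generate $\m^2$. \hfill$\square$
\end{itemize}

When $d=2$ and $|P|=3$, the element $\tau$ is detected by a special contact term. Let $\bar f_{\bar n}=\prod_i(\bar\al_i)_{\bar n_i}$, regard $f_n$ and $\bar f_{\bar n}$ as functions of $t_1,t_2$ with $t_3=-t_1-t_2$, and define
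\begin{equation}
\Omega(y^n\bar y^{\bar n})=\left.\left(\pa_{t_1}f_n\,\pa_{t_2}\bar f_{\bar n}-\pa_{t_2}f_n\,\pa_{t_1}\bar f_{\bar n}\right)\right|_{t=0},\qquad|n|=k,\quad|\bar n|=\bar k.
\end{equation}
This is the antisymmetric functional on $C/\m C\cong(\m/\m^2)\otimes(\m/\m^2)$. It therefore solves the rank-one Ward identities, and $\Omega(\tau)=2$. For $h_i=\bar h_i=1$, it is proportional to $\varepsilon^{\mu\nu}\pa_\mu\delta(x_1-x_3)\,\pa_\nu\delta(x_2-x_3)$.

\subsection{The general solution}

Let $I\subset\cO$ be the ideal generated by the series $K(\varphi)$, as $\varphi$ runs over all test functions.

\begin{theorem}\label{main}
The distributional three-point functions of Jordan cells of ranks $r_1,r_2,r_3$ are exactly
\begin{equation}
G(\varphi)=F\big(K(\varphi)\big)+\omega\,\theta_1^{r_1-1}\theta_2^{r_2-1}\theta_3^{r_3-1}\,\Omega(\varphi),\qquad F\in\Hom_\cO(I,A),\quad\omega\in\mathbb{C},
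\label{general}
\end{equation}
where the second term is present only if $d=2$ and $|P|=3$. The data $F$ and $\omega$ are uniquely determined by $G$. The space of solutions has dimension $r_1r_2r_3+e$. Up to permutations of the indices, $I$ and $e$ are as follows:
$$
{\small\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
&\mbox{weights}&I&e\\ \hline
1&P=\{2,3\},\ \mbox{not case 3}&(\theta_1,\ \theta_2-\theta_3)&r_{23}\\
2&\mbox{resonant},\ Q=\{1\},\ P\neq\{2,3\}&(\theta_1,\ \theta_2+\theta_3)&r_{23}\\
3&\mbox{resonant},\ Q=\{1\},\ P=\{2,3\}&(\theta_1,\ \theta_2^2-\theta_3^2)&2r_{23}-\chi(r_2=r_3\mbox{ is odd})\\
4&\mbox{resonant},\ Q=\{1,2\}&(\theta_1\theta_2,\ \theta_1+\theta_2+\theta_3)&r_{13}+r_{23}-\chi(r_3\geq r_{12})\\
5&P=\{1,2,3\}&(t_1t_2,\ t_2t_3,\ t_3t_1)&r_{12}+r_{13}+r_{23}-\chi(d\geq3)\\
6&d=2,\ \mbox{resonant},\ |P|\leq1,\ \epsilon+\bar\epsilon=1&(\theta_1,\ \theta_2,\ \theta_3)&2
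\end{array}}
$$
For all other weights, $I=\cO$ and $e=0$.
\end{theorem}

\noindent\emph{Proof.} We determine the ideal, then the solutions, and finally their number.

\medskip\noindent\emph{The ideal.} Let $J=(\g_2\g_3,\g_3\g_1,\g_1\g_2)$. This is the ideal of all series vanishing on the lines $t_j=t_l=0$ with $j,l\in P$, and it equals $\cO$ if $|P|\leq1$. On such a line $K'=0$, so $K=0$ by (\ref{K}). Together with (\ref{KU}), this gives
\begin{equation}
\g_0J\subset I\subset J.
\end{equation}
For non-resonant weights, it follows that $I=J$.

For resonant weights, the image of $I$ in $R$ is $\rho(C)$. Also, $J\cap(s)=sJ\subset I$, because $s$ vanishes identically on none of the lines. An element of $J$ which agrees modulo $s$ with an element of $I$ therefore lies in $I$, and
\begin{equation}
I=\{f\in J:\ f\bmod s\in\rho(C)\}.
\end{equation}
The column for $I$ now follows from (\ref{image}) and the identities $t_j+t_l=-2\theta_i$ and $t_i\equiv2\theta_i\bmod s$. Note that resonance excludes $|Q|=3$, and that the ideal in case 3 is the intersection of those in cases 1 and 2.

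\medskip\noindent\emph{The solutions.} Let $G$ be an $E$-valued solution, with constants $c_i$ as in (\ref{chart}). Comparison at separated points shows that $\g_ic_i$ is independent of $i$. The $\g_i$ are pairwise coprime, so any relation $\sum_iq_i\g_j\g_l=0$ has $q_i=\g_iq_i'$ with $\sum q_i'=0$. Hence $\sum q_ic_i=0$, and the assignment $\g_0\g_j\g_l\mapsto c_i$ defines an $\cO$-linear map $\g_0J\to E$. By (E1), it is multiplication by some $c\in E$. By (\ref{KU}), $G-cK$ is supported at the origin.

This difference vanishes unless the weights are resonant, and it is then an $R$-linear map $C\to E_s$. If $d=2$ and $|P|=3$, its value on $\tau$ is killed by all $\theta_i$, and so is a multiple of $(\theta_1\theta_2\theta_3)^{-1}$. We remove this value by subtracting $\omega(\theta_1\theta_2\theta_3)^{-1}\Omega$ for a suitable $\omega$.

By Lemma~\ref{contact}, the remainder factors through the ideal $\rho(C)$. By (E2), it equals $c'\rho=c'K$ for some $c'\in E_s$. Absorbing $c'$ into $c$, we have shown that every solution is
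\begin{equation}
G=c\,K+\omega\,(\theta_1\theta_2\theta_3)^{-1}\,\Omega,\qquad c\in E.
\label{allE}
\end{equation}
Conversely, every such expression is a solution.

The two terms are independent. If (\ref{allE}) vanishes, restriction to the $U_i$ gives $c\,sJ=0$. Represent $\tau$ by an $\cO$-linear combination of monomials, cut off smoothly away from the origin. The value of $K$ on it lies in $J$ and vanishes modulo $s$, so it lies in $sJ$. Thus $cK$ vanishes on this representative while $\Omega$ does not, and $\omega=0$.

The distribution $cK$ determines, and is determined by, the map $F:I\to E$ given by $F(f)=cf$. By (E1), every $\cO$-linear map $I\to E$ arises in this way. Finally, $G$ is $A$-valued exactly when $F$ is. This proves (\ref{general}).

\medskip\noindent\emph{The number of solutions.} For $I=\cO$ we have $\Hom_\cO(I,A)=A$. In cases 1--4, $I$ has two coprime generators $q_1,q_2$. Then $\Hom_\cO(I,A)$ is the kernel of the map $A^2\to A$ given by $(c_1,c_2)\mapsto q_2c_1-q_1c_2$, so $e=\dim A/IA$. Cases 1 and 2 are immediate, and case 3 was computed for two-point functions. In case 4,
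$$
A/IA=\mathbb{C}[\theta_1,\theta_2]/(\theta_1\theta_2,\ \theta_1^{r_1},\ \theta_2^{r_2},\ \theta_1^{r_3}+\theta_2^{r_3}).
$$
If $r_3<r_{12}$, a basis consists of $1$, the powers $\theta_1^p$ and $\theta_2^p$ with $0<p<r_3$, and $\theta_1^{r_3}$. Otherwise $\theta_1^{r_3}$ and $\theta_2^{r_3}$ vanish separately, and the dimension is $r_{13}+r_{23}-1$.

In case 5, $\Hom_\cO(I,A)$ consists of the triples in $A^3$ with $t_1c_1=t_2c_2=t_3c_3$. This is the kernel of the map $(c_i)\mapsto(t_ic_i)$ from $A^3$ to $A^3/A(1,1,1)$. Its dimension is therefore $\dim A+\dim(M\otimes A)$, where $M$ is the $\cO$-module with generators $w_1,w_2,w_3$ and relations $\sum w_i=0$ and $t_iw_i=0$.

These relations give $t_it_jM=0$ and $t_iw_j=-t_iw_l$. So every element of $M$ is a formal linear combination of $w_1$, $w_2$ and the $t_i^pw_j$ with $p\geq1$. It follows that
$$
M\cong\big\{\big(q_1(t_1),q_2(t_2),q_3(t_3)\big):\ q_1(0)+q_2(0)+q_3(0)=0\big\},
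$$
where $w_1=(0,1,-1)$ and cyclically, and $t_i$ multiplies the $i$th entry and kills the other two. Since $-2\theta_i=t_j+t_l$, tensoring with $A$ truncates the $i$th entry modulo $t_i^{r_{jl}}$. Thus $\dim(M\otimes A)=r_{12}+r_{13}+r_{23}-1$. For $d=2$, the term $\Omega$ adds one.

In case 6, put $\mathfrak{a}=(\theta_1^{r_1},\theta_2^{r_2},\theta_3^{r_3})$. By (E3), the dimension is
$$
\dim I/\mathfrak{a}I=\dim I/\mathfrak{a}+\dim\mathfrak{a}/\mathfrak{a}I=(r_1r_2r_3-1)+3.
$$
This completes the proof. \hfill$\square$

\medskip
For rank one and $d\geq3$, the theorem gives one solution off the table, two in cases 1--4 and three in case 5. These are the multiplicities found in \cite{Cle1,Cle2}. For three cells of rank two, the setting of \cite{Ras}, there are $8$ solutions off the table. In cases 1--6 there are, respectively, $10$, $10$, $12$, $11$, $13$ (or $14$ if $d=2$) and $10$.

\subsection{Weights with nilpotent parts}

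When $I=\cO$, the map $F$ is multiplication by an element of $A$, and (\ref{general}) reads
\begin{equation}
G=c(\theta_1,\theta_2,\theta_3)\,K\big|_{h_i\to h_i+\theta_i},\qquad c\in A.
\end{equation}
The factorization of \cite{MRS,Ras} thus extends to coincident points, once $W$ is replaced by $K$. In each of the six cases of the table, $e>0$. The solutions then cannot all be $A$-multiples of one distribution, however it is normalized.

The theorem also decides which structure constants are free of anomalies. At separated points, (\ref{general}) reduces to $F(\g_0\g_1\g_2\g_3)\,W$. Hence $cW$ extends to a covariant distribution if and only if
\begin{equation}
c=F(\g_0\g_1\g_2\g_3)\qquad\mbox{for some }F\in\Hom_\cO(I,A).
\end{equation}

As an example, take three marginal cells of rank two in $d=2$, so that $h_i=\bar h_i=1$. This is case 5, and $\g_0\g_1\g_2\g_3$ is $s\,t_1t_2t_3$ up to a unit. The allowed constants form the space $s\,(t_1A\cap t_2A\cap t_3A)$. Each $t_i$ maps the linear part of $A$ onto the quadratic part, so the intersection consists of the elements with no terms of degree below two. Only $c\propto\theta_1\theta_2\theta_3$ survives. Of the eight structure constants, seven are therefore obstructed, and the $14$-dimensional solution space has a $13$-dimensional subspace vanishing at separated points.

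\subsection{The hierarchy of derivatives}

In multi-index notation, write the element $c$ in (\ref{allE}) as $\sum_mc_m\theta^{-1-m}$, and associate with it the polynomial $H(\xi)=\sum_mc_m\xi^m/m!$. Multiplication of $c$ by $\theta_i$ corresponds to applying $\pa_{\xi_i}$ to $H$. Extracting coefficients in $cK$ gives the individual correlators,
\begin{equation}
\langle\Psi_{p_1}\Psi_{p_2}\Psi_{p_3}\rangle=\Big(\prod_i\pa_{\xi_i}^{\,r_i-1-p_i}H\Big)(\pa_{h_1},\pa_{h_2},\pa_{h_3})\,K.
\label{hier}
\end{equation}
The derivatives with respect to the weights are taken at fixed spins, and the result is evaluated at $\theta=0$. The polynomials allowed for given ranks are those satisfying
\begin{equation}
\big(\pa_{\xi_i}^{\,r_i}H\big)(\pa_\theta)\,f\,\big|_{\theta=0}=0\qquad\mbox{for all }f\in I\mbox{ and }i=1,2,3.
\end{equation}
For $I=\cO$, this says that $H$ has degree below $r_i$ in $\xi_i$, which is the hierarchy of \cite{RAK,FloOPE,Ras}. In the cases of the table, derivatives of higher order are both allowed and needed.

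By Theorem~\ref{main}, (\ref{hier}) gives all solutions unless $d=2$ and $|P|=3$. In that case one may add a multiple of $\Omega$ to the correlator with $p_i=r_i-1$, and this addition cannot be absorbed in a change of $H$.

\section{Conclusion}

We have determined all two- and three-point distributions which satisfy the global conformal Ward identities for quasi-primary Jordan cells of any rank. The result covers all spins in two dimensions and scalars in every higher dimension. The three-point functions are governed by the ideal $I$, which takes one of seven forms, together with the contact term $\Omega$.

Our statements concern the Ward identities alone. Which solutions occur in a given theory depends on its operator products and on the choice of counterterms.

Tensor fields in $d\geq3$ remain open. They require the analogue of the module $C$ when there are several tensor structures, and it is again its torsion that should measure the failure of the derivative hierarchy. We have also not treated logarithmic partners which are not quasi-primary, nor the case $d=1$, where the space of separated points is disconnected.

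\begin{thebibliography}{99}
\bibitem{Gur} V.~Gurarie, \emph{Logarithmic operators in conformal field theory}, Nucl. Phys. B 410 (1993) 535.
\bibitem{Ras} J.~Rasmussen, \emph{On logarithmic solutions to the conformal Ward identities}, hep-th/0507177.
\bibitem{Flo} M.~Flohr, \emph{Singular vectors in logarithmic conformal field theories}, Nucl. Phys. B 514 (1998) 523.
\bibitem{MRS} S.~Moghimi-Araghi, S.~Rouhani and M.~Saadat, \emph{Logarithmic conformal field theory through nilpotent conformal dimensions}, Nucl. Phys. B 599 (2001) 531.
\bibitem{RAK} M.R.~Rahimi Tabar, A.~Aghamohammadi and M.~Khorrami, \emph{The logarithmic conformal field theories}, hep-th/9610168.
\bibitem{FloOPE} M.~Flohr, \emph{Operator product expansion in logarithmic conformal field theory}, hep-th/0107242.
\bibitem{HPV} M.~Hogervorst, M.~Paulos and A.~Vichi, \emph{The ABC (in any D) of logarithmic CFT}, arXiv:1605.03959.
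\bibitem{BMS} A.~Bzowski, P.~McFadden and K.~Skenderis, \emph{Scalar 3-point functions in CFT: renormalisation, beta functions and anomalies}, arXiv:1510.08442.
\bibitem{Nak} Y.~Nakayama, \emph{Conformal contact terms and semi-local terms}, arXiv:1906.07914.
\bibitem{Oks} A.I.~Oksak, \emph{Trilinear Lorentz invariant forms}, Commun. Math. Phys. 29 (1973) 189.
\bibitem{Cle1} J.-L.~Clerc, \emph{Singular conformally invariant trilinear forms, I}, arXiv:1411.3610.
\bibitem{Cle2} J.-L.~Clerc, \emph{Singular conformally invariant trilinear forms, II}, arXiv:1507.01470.
\bibitem{CO} J.-L.~Clerc and B.~{\O}rsted, \emph{Conformally invariant trilinear forms on the sphere}, Ann. Inst. Fourier 61 (2011) 1807.
\bibitem{GK} M.R.~Gaberdiel and H.G.~Kausch, \emph{A local logarithmic conformal field theory}, Nucl. Phys. B 538 (1999) 631.
\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.
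\bibitem{GS} I.M.~Gel'fand and G.E.~Shilov, \emph{Generalized Functions}, Vol.~1, Academic Press, 1964.
\bibitem{Ste} E.M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970, Ch.~V.
\bibitem{Ner} Yu.A.~Neretin, \emph{Barnes--Ismagilov integrals and hypergeometric functions of the complex field}, SIGMA 16 (2020) 072.
\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{OR} V.~Ovsienko and P.~Redou, \emph{Generalized transvectants--Rankin--Cohen brackets}, Lett. Math. Phys. 63 (2003) 19.
\end{thebibliography}

\end{document}
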